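\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\osc}{\operatorname{osc}}

\title{On the Price of Replicability in Adversarial No-Regret Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction with expert advice under a replicability requirement. Whenever the losses are independent across rounds, with arbitrary time-varying distributions, two runs that share a random seed must choose the same sequence of experts with probability at least $1-\rho$. Ahmadi, Bhandari and Blum asked whether such an algorithm can have regret $O(\sqrt T)$ for fixed $\rho$; the best known exponent was $5/6$. We show that the answer is yes for expected regret and no for high-probability regret. For any fixed number of experts and $\rho\le 1/100$, the optimal expected regret is $\Theta(\min\{\sqrt T/\rho^2,\ T^{3/4}/\sqrt\rho,\ T\})$, while the optimal regret at a fixed high confidence level is $\Theta(\min\{T^{3/4}/\sqrt\rho,\ T\})$. For $n$ experts, our bounds match up to a factor $O(\sqrt{\log n})$. Both rates are governed by the sensitivity to sampling noise that low regret forces on a learner.
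\end{abstract}

\section{Introduction}

A randomized algorithm is \emph{replicable} if repeating it on fresh data, with the same random seed, is likely to produce exactly the same output~\cite{ILPS,GKM}. In online learning the output is the entire sequence of decisions. The requirement has mostly been studied for stationary data, where a learner needs to revise its decision only a few times. Online learning, however, is designed for data that change.

Ahmadi, Bhandari and Blum~\cite{ABB} introduced \emph{adversarial replicability} to cover this case. An adversary chooses a different loss distribution for every round, and the learner must be replicable while keeping its worst-case regret small. Their upper bounds over $T$ rounds grow as $T^{5/6}$, and their lower bounds as $\sqrt T$. They posed the following question \cite[Section~1.3]{ABB}: for a fixed replicability parameter, does the experts problem admit regret $O(\sqrt T)$, or is there an $\omega(\sqrt T)$ lower bound?

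Our starting point is an idea of Muthukumar, Phade and Sahai~\cite{MPS} about last-iterate convergence in repeated games. They showed that an optimal no-regret strategy must react to a change of order $\sqrt t$ in the opponent's action counts. Sampling noise alone creates changes of this size, and so the mean-based, monotonic strategies they study cannot settle down. We apply this reasoning to two runs of one learner, inside each of many blocks of time. A learner that profits from the drift in a block must be sensitive to the noise in that block, and the two runs see different noise.

{\bf Our contributions:} We prove three results for $n$ experts and replicability parameter $\rho$.
\begin{enumerate}
\item There is a polynomial-time replicable algorithm with expected regret $O(\sqrt T\ln^2 n/\rho^2)$ (Theorem~\ref{thm:main}). Expected regret is the criterion used in~\cite{ABB}, so this answers their question.
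\item There is a replicable algorithm whose regret is $O(T^{3/4}\rho^{-1/2}\ln(n/\delta))$ with probability $1-\delta$ (Theorem~\ref{thm:warmup}).
\item For $\rho\le1/100$, the better of these two bounds is optimal in expectation, and the second is optimal at fixed high confidence. This holds up to constants in $T$ and $\rho$, and up to a factor $O(\sqrt{\ln n})$ in $n$ (Theorem~\ref{thm:lower}).
\end{enumerate}
For fixed $n$ and small fixed $\rho$, the results can be summarized as follows.
\begin{center}
\textit{A replicable learner can have regret of order $\sqrt T$ in expectation,\\ but it \textbf{cannot} avoid regret of order $T^{3/4}$ with constant probability.}
\end{center}

The two statements are compatible because regret can be negative. Replicability constrains only a $1-\rho$ fraction of the seeds, and on the remaining seeds we may run a learner that reacts quickly. On any sequence that would force the replicable learner to switch often, the quick learner beats the best fixed expert by a wide margin. This surplus pays for lowering the learning rate of the replicable learner. The main difficulty is to decide \emph{when} to switch, replicably and at every time scale, without losing a logarithm in $T$.

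{\bf Related work:} The closest work is~\cite{ABB}, whose algorithms update only at the ends of fixed blocks. Learners of that kind cannot attain $\sqrt T$ regret when the blocks are long; see~\cite{QW} for the rates under any fixed batch structure. The lower bounds in~\cite{ABB} are at most of order $\sqrt{T\ln n}/\rho$. They come from the coin problem of Impagliazzo et al.~\cite{ILPS}, and our single-block estimate (Proposition~\ref{prop:sens}) is a variant of the argument for that problem. What is new in our lower bound is the accumulation of this estimate over many blocks. Replicable learning with stationary rewards is studied in~\cite{EKK,ABB,DB}. We know of no earlier improvement of either exponent in the adversarial model.

Our algorithms use several known devices. The sampler is a modification of the shrinking dartboard~\cite{GVW}, which has also been used for privacy~\cite{AFKT}. The regret tails of algorithms that rarely switch are delicate~\cite{AT}; we obtain exponential tails by leaving the current expert at twice the usual rate. Draws are coupled by exponential clocks~\cite{BNS}. Our quick learner combines Prod~\cite{CMS} with a favored expert~\cite{EKMW,SNL} over dyadic intervals, as in~\cite{DGS}. Our decomposition of the losses borrows from soft thresholding~\cite{DJ} and from work functions for metrical task systems~\cite{BB}.

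\section{Setup}

There are $n\ge2$ experts and $T$ rounds, and both numbers are known to the learner. An algorithm first draws a random \emph{seed}. In round $t$ it chooses an expert $a_t\in[n]$ as a function of the seed and of $\ell_1,\dots,\ell_{t-1}$. It then observes the loss vector $\ell_t\in[0,1]^n$. We write $L_t=\sum_{s\le t}\ell_s$ and
\[
\Reg=\sum_{t=1}^T\ell_t(a_t)-\min_i L_T(i).
\]

\begin{definition}[\cite{ABB}]
An algorithm is \emph{$\rho$-replicable} if the following holds for all distributions $\mathcal D_1,\dots,\mathcal D_T$ on $[0,1]^n$. When it is run with the same seed on two independent samples from $\mathcal D_1\otimes\dots\otimes\mathcal D_T$, the two sequences $(a_1,\dots,a_T)$ coincide with probability at least $1-\rho$. The probability is over the seed and both samples.
\end{definition}

Regret guarantees must hold for every fixed loss sequence, with probabilities and expectations taken over the seed. We let $\mathcal R(T,n,\rho)$ be the infimum, over $\rho$-replicable algorithms, of the worst-case value of $\E[\Reg]$.

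The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, which we have not optimized. For a vector $v$, let $\osc(v)=\max_i v(i)-\min_i v(i)$. A function has \emph{differences at most $b$} if changing one argument changes its value by at most $b$. We use the following form of McDiarmid's inequality, derived in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:conc}
Let $Z$ be a function of $s$ independent random variables with differences at most $2b$, and let $Z_0=Z-\E Z$. Then $\E|Z_0|\le b\sqrt s$. If $b\sqrt s\le 1/2$, then also $\E|e^{Z_0}-1|\le 2b\sqrt s$.
\end{lemma}

\section{Main results}

We first quantify the sensitivity of a learner to noise and derive the lower bounds from it. We then construct a sampler that matches the high-probability lower bound. Finally, we use the same sampler to obtain square-root expected regret.

\subsection{Profiting from a drift requires sensitivity to noise}

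Fix positive integers $m,B$ with $m^2\le B$. A \emph{random block} is generated as follows. Draw $z$ uniformly from $\{-m,\dots,m\}$ and set $\mu=z/(2\sqrt B)$. Given $\mu$, draw two independent vectors $x,x'\in\{\pm1\}^B$ whose coordinates are independent with mean $\mu$.

Consecutive values of $\mu$ differ by about the noise level of the block. A decision that is correlated with $\mu$ must change somewhere along this grid. Wherever it changes, the noise is enough to flip it.

\begin{proposition}\label{prop:sens}
For all functions $f,f':\{\pm1\}^B\to\{\pm1\}$,
\[
|\E[\mu f(x)]|\le \frac{24m^2}{\sqrt B}\,\Prob[f(x)\ne f'(x')].
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sens}]
Let $P_z=\Prob[f(x)=1\mid z]$ and $V_z=P_z(1-P_z)$. Since $|\mu|\le1/2$, the $\chi^2$-divergence between the laws of one coordinate at consecutive values of $z$ is at most $\frac{1}{4B(1-\mu^2)}\le\frac1{3B}$. The KL-divergence between the laws of $x$ is therefore at most $1/3$. Pinsker's inequality gives $|P_{z+1}-P_z|\le1/2$.

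Suppose $0\le P\le P'\le1$ and $P'-P\le1/2$. Either $P'\le3/4$, so that $P'-P\le P'\le4P'(1-P')$, or $P\ge1/4$, so that $P'-P\le1-P\le4P(1-P)$. Hence $|P_{z+1}-P_z|\le4(V_z+V_{z+1})$. Summing along the grid,
\[
\max_z|P_z-P_0|\le8(2m+1)\,\E V_z\le24m\,\E V_z .
\]
Since $\E\mu=0$ and $|\mu|\le m/(2\sqrt B)$, we get
\[
|\E[\mu f(x)]|=2|\E[\mu(P_z-P_0)]|\le 24m^2B^{-1/2}\,\E V_z .
\]
Given $z$, the signs $f(x)$ and $f'(x')$ are independent. They therefore differ with probability at least $\min\{P_z,1-P_z\}\ge V_z$.
\end{proof}

\subsection{Lower bounds: Sensitivity accumulates over blocks}

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ such that every $\rho$-replicable algorithm with $0<\rho\le1/100$ has the following properties.
\begin{enumerate}
\item[(a)] On some loss sequence,
\[
\E[\Reg]\ge c\min\Big\{\frac{\sqrt T\,\ln^{3/2}n}{\rho^2},\ \frac{(T\ln n)^{3/4}}{\sqrt\rho},\ T\Big\}.
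\]
\item[(b)] On some loss sequence, with probability at least $1/30$,
\[
\Reg\ge c\min\Big\{\frac{(T\ln n)^{3/4}}{\sqrt\rho},\ T\Big\}.
\]
\end{enumerate}
\end{theorem}

The two parts differ in how they treat the event that the runs have already disagreed. In (b) this event can be discarded. In (a) the learner's gain on it must be counted, and this limits the number of blocks we can use.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By averaging, it suffices to prove both statements for a random loss sequence.

\emph{The instance.} Fix positive integers $g,k,m,B$ with $2^g\le n$, $m^2\le B$ and $gkB\le T$. Label the experts by vectors in $\{\pm1\}^g$, using every vector at least once. Divide the first $gkB$ rounds into $g$ stages, each made of $k$ independent random blocks. In a round $t$ of stage $s$, an expert with label $i$ has loss $(1-i_sx_t)/2$. All later losses are zero.

A second run uses the same seed and the signs $x'_t$. Given the block means $\mu_1,\dots,\mu_{gk}$, the two runs see independent samples from one product distribution. Let $A_j$ be the event that they choose the same experts throughout the first $j$ blocks. Then $\Prob[A_{gk}^c]\le\rho$.

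For $t$ in stage $s$, let $b_t$ be the $s$-th sign in the label of $a_t$. In the first run,
\[
2\,\Reg=H-\sum_{j=1}^{gk}G_j,\qquad H=\sum_{s=1}^g\Big|\sum_{t\in\text{stage }s}x_t\Big|,\qquad G_j=\sum_{t\in\text{block }j}b_tx_t .
\]
Put $\sigma^2=B^2\E\mu^2=Bm(m+1)/12$ and $\Lambda=g\sqrt k\,\sigma$. Note that $m\sqrt B\le3.5\sigma$.

\emph{The best expert.} We have $\E z^4\le m^2\E z^2\le3(\E z^2)^2$. Thus $S=\mu_1+\dots+\mu_k$ satisfies $\E S^4\le3(\E S^2)^2$, and H\"older's inequality gives $\E|S|\ge\sqrt{\E S^2/3}$. By Jensen's inequality,
\begin{equation}\label{eq:H}
\E H\ge gB\,\E|S|\ge0.57\Lambda .
\end{equation}

\emph{The learner.} Let $\mathcal F_j$ be generated by the seed and by the means and signs of the first $j$ blocks in both runs. Since $b_t$ is chosen before $x_t$ is drawn,
\[
\Gamma_j:=\E[G_j\mid\mathcal F_{j-1}]=\sum_{t\in\text{block }j}\E[\mu_jb_t\mid\mathcal F_{j-1}].
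\]
In particular, $|\Gamma_j|\le B\,\E|\mu|\le\sigma$. Given $\mathcal F_{j-1}$, each run's choice in round $t$ is a fixed function of its own signs in block $j$. Proposition~\ref{prop:sens} therefore gives
\[
\mathbf 1_{A_{j-1}}|\Gamma_j|\le24m^2\sqrt B\;\Prob[A_{j-1}\setminus A_j\mid\mathcal F_{j-1}].
\]
The events $A_{j-1}\setminus A_j$ are disjoint, so $\Xi=\sum_j\mathbf 1_{A_{j-1}}|\Gamma_j|$ satisfies
\begin{equation}\label{eq:Xi}
\E\,\Xi\le24m^2\sqrt B\,\rho\le84\,m\rho\sigma .
\end{equation}

\emph{Expected regret.} Suppose that $m\le10^{-3}g\sqrt k/\rho$ and $k\le0.16/\rho^2$. The terms $\mathbf 1_{A_{j-1}^c}\Gamma_j$ have total expectation at most $\rho gk\sigma\le0.4\Lambda$. By \eqref{eq:H} and \eqref{eq:Xi},
\[
2\,\E[\Reg]\ge(0.57-0.084-0.4)\Lambda\ge0.08\Lambda .
\]

\emph{Regret with constant probability.} Suppose instead that $100\le m\le10^{-6}g\sqrt k/\rho$. Let $W=\sum_j\mathbf 1_{A_{j-1}}(G_j-\Gamma_j)$, a sum of martingale differences. Writing $x_t=\mu_j+(x_t-\mu_j)$ shows that $\|G_j\|_2\le\sigma+\sqrt B\le1.04\sigma$. Hence $\|W\|_2\le1.04\Lambda$.

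Next, $H$ is a sum of $g$ independent terms, each with second moment at most $k(\sigma^2+B)$. Its standard deviation is thus also at most $1.04\Lambda$. So $H-W$ has mean at least $0.57\Lambda$ and standard deviation at most $2.1\Lambda$. Cantelli's inequality gives
\[
\Prob[H-W\ge0.07\Lambda]\ge\frac{0.5^2}{0.5^2+2.1^2}>0.053 .
\]
By \eqref{eq:Xi} and Markov's inequality, $\Prob[\Xi>0.01\Lambda]\le0.0084$. On $A_{gk}$ we have $2\,\Reg\ge H-W-\Xi$. Therefore
\[
\Prob[\Reg\ge0.03\Lambda]\ge0.053-0.0084-0.01>1/30 .
\]

\emph{Choice of parameters.} If $T<10^{16}$, use one round with a fair sign, followed by zero losses. The regret is then $1$ or $0$ with equal probability, which suffices for small $c$. Otherwise let
\[
g=\lfloor\min\{\log_2n,\ 10^{-16}T\}\rfloor,\qquad k^*=\rho\sqrt T/g^{3/2}.
\]
For (a), take $\epsilon=10^{-3}$ and $k=\lfloor\min\{\max\{100,k^*\},\,0.16/\rho^2\}\rfloor$. For (b), take $\epsilon=10^{-6}$ and $k=\lfloor\max\{10^{12},k^*\}\rfloor$. In both cases set
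\[
B=\lfloor T/(gk)\rfloor\ge10^4,\qquad m=\lfloor\min\{\sqrt B,\ \epsilon g\sqrt k/\rho\}\rfloor .
\]
Then $m\ge1$ in (a) and $m\ge100$ in (b), so the conditions assumed above hold. Moreover,
\[
\Lambda\gtrsim g\sqrt k\,m\sqrt B\gtrsim\min\big\{T/\sqrt k,\ g^{3/2}\sqrt{kT}/\rho\big\}.
\]
At $k=k^*$ both terms equal $(gT)^{3/4}/\sqrt\rho$. We always have $k\lesssim\max\{1,k^*\}$. We also have $k\gtrsim\min\{k^*,\rho^{-2}\}$ in (a) and $k\gtrsim k^*$ in (b). This proves both bounds with $g$ in place of $\ln n$. Finally, either $g\asymp\ln n$, or $g\asymp T$ and the bounds just obtained are of order $T$.
\end{proof}

\subsection{Warmup: Optimal regret with high probability}

The exponent $3/4$ is attained by an algorithm that updates at fixed times.

\begin{theorem}\label{thm:warmup}
For every $0<\rho\le1$ there is a $\rho$-replicable algorithm with the following property. For every loss sequence and every $0<\delta<1$, with probability at least $1-\delta$,
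\[
\Reg\lesssim T^{3/4}\rho^{-1/2}\ln(n/\delta).
\]
\end{theorem}

The algorithm is an instance of a sampler that we will use again. Its input is a sequence of nonnegative vectors $y_1,\dots,y_N\in\mathbb R^n$, called \emph{charges}, where $y_t$ is revealed after round $t$. Write $Y_t=\sum_{s\le t}y_s$ and define
\[
\pi(x)=1-\frac1{2e^x-1}=1-\frac{e^{-x}}{2-e^{-x}},\qquad x\ge0 .
\]
We have $\pi(0)=0$ and $0\le\pi'\le2$, so $\pi(x)\le2x$. Also $\pi(x)\ge 2x/(1+2x)\ge x$ for $x\le1/2$. The derivative of $\ln(2-e^{-x})$ is $1-\pi(x)$, and hence
\begin{equation}\label{eq:log}
\ln(2-e^{-x})\ge x-x^2 .
\end{equation}

\begin{definition}[The sampler]
Fix rates $\eta_1\ge\eta_2\ge\dots>0$. The seed consists of independent standard exponential variables $E_{j,i}$ and independent uniform variables $\xi_t\in[0,1]$. Time is divided into epochs, and the first epoch starts after round $0$.

If epoch $j$ starts after round $s$, the sampler \emph{draws} $a=\arg\min_iE_{j,i}e^{\eta_jY_s(i)}$ and plays $a$ throughout the epoch. The law of $a$ is proportional to $e^{-\eta_jY_s(i)}$. After each round $t$ of the epoch, a \emph{test} fires if $\xi_t<\pi(\eta_jy_t(a))$. The epoch ends when a test fires or when round $N$ is over.
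\end{definition}

Let $J\le N$ be the number of epochs, and let $\lambda_t$ be the rate in force in round $t$. Put
\[
Q=\sum_{t\le N}y_t(a_t),\qquad \widehat Q_t=\sum_{s\le t}\big(y_s(a_s)-\lambda_sy_s(a_s)^2\big),\qquad r_t(i)=\widehat Q_t-Y_t(i).
\]
The first lemma controls the realized regret of the sampler with respect to the charges.

\begin{lemma}\label{lem:pot}
Let $\Phi_\eta(r)=\frac1n\sum_i(e^{\eta r(i)}-1)/\eta$. For every fixed sequence of charges, $\E[\Phi_{\eta_J}(r_N)]\le0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
We have $\Phi_\eta(0)=0$, and $\Phi_\eta(r)$ is nondecreasing in $\eta$. It therefore suffices to show that, at a fixed rate $\eta$, one epoch does not increase $\sum_ie^{\eta r(i)}$ in conditional expectation.

Condition on the history up to the start of an epoch that begins after round $s$. Let $\tau$ be its last round. Its expert $a$ has law $p(i)\propto e^{\eta r_s(i)}$. Define
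\[
F_t(i)=\prod_{s<t'\le t}e^{-\eta y_{t'}(i)},\qquad F^+_t(i)=\prod_{s<t'\le t}\big(2-e^{-\eta y_{t'}(i)}\big),\qquad \bar F_t=\sum_ip(i)F_t(i).
\]
By \eqref{eq:log},
\[
\frac{\sum_ie^{\eta r_\tau(i)}}{\sum_ie^{\eta r_s(i)}}=e^{\eta(\widehat Q_\tau-\widehat Q_s)}\bar F_\tau\le F^+_\tau(a)\bar F_\tau .
\]
Given $a$, no test fires up to round $t$ with probability $F_t(a)/F^+_t(a)$. The probability of first firing in round $t$, multiplied by $F^+_t(a)$, is therefore $2(F_{t-1}(a)-F_t(a))$. Averaging over $a\sim p$ and using $\bar F_t\le\bar F_{t-1}$,
\[
\E[F^+_\tau(a)\bar F_\tau]=\sum_{t=s+1}^N2(\bar F_{t-1}-\bar F_t)\bar F_t+\bar F_N^2\le\sum_{t=s+1}^N(\bar F_{t-1}^2-\bar F_t^2)+\bar F_N^2=1 .\qedhere
\]
\end{proof}

The second lemma concerns random charges. It shows that a test is exposed only to the noise in the current charge. The noise of the whole history matters only at a draw.

\begin{lemma}\label{lem:stab}
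Let the charges be bounded, random and independent of the seed. Suppose each $Y_t(i)$ is a function of at most $T$ independent variables with differences at most $2$. Let $\bar y_t=\E y_t$ and $\Delta_t(i)=\E|y_t(i)-\bar y_t(i)|$. Run the sampler on $\bar y$ with the same seed, and mark the quantities of this \emph{reference run} by bars. The runs on $y$ and $\bar y$ differ with probability at most
\begin{equation}\label{eq:stab}
2\,\E\sum_{t\le N}\bar\lambda_t\Delta_t(\bar a_t)+4\sqrt T\;\E\sum_{j\le\bar J}\eta_j .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The runs coincide unless some test or draw of the reference run changes its outcome when $\bar y$ is replaced by $y$. We take a union bound over these events.

The pair $(\bar\lambda_t,\bar a_t)$ is independent of $(\xi_t,y)$, and $\pi$ is $2$-Lipschitz. Given this pair, test $t$ changes with probability at most $2\bar\lambda_t\Delta_t(\bar a_t)$.

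Whether reference epoch $j$ exists, and the round $s$ after which it starts, are independent of $((E_{j,i})_i,y)$. Condition on them. Let $\bar p\propto e^{-\eta_j\bar Y_s}$ and $p\propto e^{-\eta_jY_s}$. Given $y$, the draw changes with probability at most $\|p-\bar p\|_1$ (Lemma~\ref{lem:clock} in Appendix~\ref{app:tools}). Put $Z_i=-\eta_j(Y_s(i)-\bar Y_s(i))$ and $w(i)=\bar p(i)e^{Z_i}$, so that $p=w/\|w\|_1$. Then
\[
\|p-\bar p\|_1\le\big|1-\|w\|_1\big|+\|w-\bar p\|_1\le2\sum_i\bar p(i)\,|e^{Z_i}-1| .
\]
If $\eta_j\sqrt T\le1/2$, Lemma~\ref{lem:conc} bounds the expectation of this by $4\eta_j\sqrt T$. Otherwise $4\eta_j\sqrt T$ exceeds $1$, and the bound is trivial.
\end{proof}

Two runs on independent samples have the same reference run. They therefore differ with probability at most twice the quantity in \eqref{eq:stab}.

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
If $\rho\le T^{-1/2}$, a fixed expert satisfies the bound. Otherwise let $B=\lfloor\sqrt T/\rho\rfloor\le T$ and $k=\lceil T/B\rceil\le2T/B$. Pad the sequence with zero losses to length $N=kB$, and divide it into blocks of length $B$. In the last round of a block, let $y_t$ be the total loss vector of that block. In other rounds let $y_t=0$. Run the sampler with the constant rate $\eta=\sqrt\rho\,T^{-3/4}/40$.

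The expert changes only between blocks. So $Q$ is the learner's loss, $Y_N=L_T$, and $\widehat Q_N\ge Q-\eta BT$. Lemma~\ref{lem:pot} gives $\E\sum_ie^{\eta r_N(i)}\le n$. By Markov's inequality, with probability at least $1-\delta$,
\[
\Reg\le\eta BT+\ln(n/\delta)/\eta\lesssim T^{3/4}\rho^{-1/2}\ln(n/\delta).
\]

For replicability, $\Delta_t(i)\le\sqrt B$ at the end of a block and $\Delta_t(i)=0$ elsewhere. Since $\pi(x)\le2x$, we have $\E\bar J\le1+2\eta T$. Using $B\ge\sqrt T/(2\rho)$ and $T^{-1/4}\le\sqrt\rho$, the quantity in \eqref{eq:stab} is at most
\[
\frac{4\eta T}{\sqrt B}+4\eta\sqrt T+8\eta^2T^{3/2}\le\frac{6\rho}{40}+\frac{4\rho}{40}+\frac{\rho}{200}\le\frac\rho2 .\qedhere
\]
\end{proof}

\subsection{Main result: Square-root regret in expectation}

\begin{theorem}\label{thm:main}
For every $0<\rho\le1$ there is a $\rho$-replicable algorithm such that, on every loss sequence,
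\[
\E[\Reg]\lesssim\frac{\sqrt T\,\ln^2n}{\rho^2}.
\]
It uses $\mathrm{poly}(n,\log T)$ arithmetic operations per round.
\end{theorem}

We will split the total loss of each expert into a common part $M$ and a sum of charges. A quick learner can attain loss close to $M$, and so avoids the charges altogether. Running it with probability $\rho/2$ allows the sampler to overpay on the charges by a factor $1+\Theta(\rho)$. This slack lets the sampler lower its rate after every epoch, which makes the total risk of disagreement summable.

The theorem is trivial if $\rho^2T<2$, so assume otherwise. Let $B\ge2$ be the largest power of two with $B\le\rho^2T$, and let $k=\lceil T/B\rceil\le4/\rho^2$. Pad the sequence with zero losses to length $N=kB$. Divide it into $k$ blocks, and halve each block recursively down to single rounds. We call the resulting intervals \emph{nodes}. The blocks have depth $0$, and a node $I$ of depth $d$ has length $|I|=2^{-d}B$. Set
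\[
\theta=\frac{40000\sqrt T\ln n}{\rho},\qquad \theta_d=2^{-d/4}\theta,\qquad \epsilon_d=4^{-d}\theta,\qquad \beta_d=\frac{2d}{\theta_d}.
\]
The thresholds $\theta_d$ are summable, yet they shrink more slowly than the noise level $\sqrt{|I|}$.

{\bf The charges.} Let $\phi_0(x)=x$. For $d\ge1$, let
\[
\phi_d(x)=\beta_d^{-1}\ln\big(1+e^{\beta_d(x-2\theta_d)}\big).
\]
Then $0\le\phi_d'\le1$, and $\phi_d'\le\beta_d\phi_d$ because $w/(1+w)\le\ln(1+w)$ for $w\ge0$. Since $\phi_d(\theta_d)\le e^{-2d}/\beta_d\le\epsilon_d$, we also have
\begin{equation}\label{eq:phi}
(x-2\theta_d)_+\le\phi_d(x)\le(x-\theta_d)_++\epsilon_d\qquad(d\ge1).
\end{equation}

We define vectors $v_I,y_I,u_I\in\mathbb R^n$ from the leaves upward. For a leaf $I=\{t\}$, let $v_I=\ell_t$. For a node with children $I',I''$, let $v_I=u_{I'}+u_{I''}$. At depth $d$, put
\[
m_I=\min_iv_I(i),\qquad y_I(i)=\phi_d\big(v_I(i)-m_I\big),\qquad u_I=v_I-y_I .
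\]
In words, a node releases as a charge whatever exceeds its threshold, and passes the rest to its parent. The charge $y_t$ is the sum of $y_I$ over the nodes that end in round $t$; it depends only on $\ell_1,\dots,\ell_t$. Let $U_t=L_t-Y_t$, and let $M$ be the sum of $m_I$ over the $k$ blocks.

\begin{lemma}\label{lem:charges}
The charges have the following properties.
\begin{enumerate}
\item[(i)] $\osc(U_t)\le16\theta$ for all $t$, and $U_N(i)=M$ for all $i$.
\item[(ii)] $0\le y_t(i)\le45\theta$ for all $t$ and $i$.
\item[(iii)] Suppose the loss vectors are independent. Then $Y_t(i)$ has differences at most $2$. For a node $I$ of depth $d$, put $\bar y_I=\E y_I$ and $\Delta_I(i)=\E|y_I(i)-\bar y_I(i)|$. Then $\Delta_I(i)\le\sqrt{|I|}$. If $d\ge1$, then also
\[
\Delta_I(i)\le\kappa\,2^{-d/8}\,\bar y_I(i),\qquad\text{where }\kappa=34\sqrt B/\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:charges}]
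(i) By induction, $\sum_{t\in I}\ell_t$ equals $u_I$ plus the charges of all nodes contained in $I$. Hence $U_t$ is the sum of $u_I$ over the maximal nodes contained in $[1,t]$. These are some whole blocks, together with at most one node of each positive depth. For a block, $u_I(i)=m_I$ for all $i$. At depth $d\ge1$, \eqref{eq:phi} gives
\begin{equation}\label{eq:u}
\min\{v_I(i)-m_I,\ \theta_d\}-\epsilon_d\le u_I(i)-m_I\le2\theta_d ,
\end{equation}
so $\osc(u_I)\le3\theta_d$. The claim follows from $3\sum_{d\ge1}2^{-d/4}<16$.

(ii) We have $\osc(v_I)\le6\theta_d$. For an internal node this follows from the bound on its children. For a leaf it holds because $\theta_d=\theta B^{-1/4}\ge1$. Thus $0\le y_I(i)\le7\theta_d$. At most one node of each depth ends in round $t$, and $7\sum_{d\ge0}2^{-d/4}<45$.

(iii) Since $0\le\phi_d'\le1$, the coordinate $u_I(i)=v_I(i)-\phi_d(v_I(i)-m_I)$ is nondecreasing in both $v_I(i)$ and $m_I$. So the map $v_I\mapsto u_I$ preserves the coordinatewise order. It also commutes with adding a constant to all coordinates, and is therefore nonexpansive in the supremum norm.

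By induction, changing one loss vector in $I$ moves $v_I$ and $u_I$ by at most $1$ in that norm. Losses outside $I$ have no effect on them. Hence $Y_t(i)=L_t(i)-U_t(i)$ and $v_I(i)-m_I$ have differences at most $2$, and so does $y_I(i)$. Lemma~\ref{lem:conc} gives $\Delta_I(i)\le\sqrt{|I|}$.

For $d\ge1$, the function $\ln\phi_d$ is $\beta_d$-Lipschitz, so $\ln y_I(i)$ has differences at most $2\beta_d$. Let $y^\circ=\exp(\E\ln y_I(i))\le\bar y_I(i)$. If $\beta_d\sqrt{|I|}\le1/2$, Lemma~\ref{lem:conc} gives
\[
\Delta_I(i)\le2\,\E|y_I(i)-y^\circ|\le4\beta_d\sqrt{|I|}\;\bar y_I(i).
\]
Otherwise the same bound follows from $\Delta_I(i)\le2\bar y_I(i)$. Finally, $4\beta_d\sqrt{|I|}=8d\,2^{-d/4}\sqrt B/\theta$ and $d\,2^{-d/8}\le4.25$.
\end{proof}

{\bf The quick learner.} By a \emph{rule} we mean a deterministic online procedure that outputs distributions over the experts. Its loss is its expected loss. Rules are not required to be replicable.

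\begin{lemma}\label{lem:quick}
There is a rule whose total loss is at most $M+3k\theta$ on every loss sequence.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quick}]
We first show how to combine $n$ rules on a node $I$ of depth $d$ while favoring rule $i$. The combination will lose at most $\epsilon_d$ more than rule $i$, and at most $\theta_d$ more than any rule.

Let $\gamma=1/(2\sqrt{|I|})$. Let $s_t(j)\in[-1,1]$ be the loss of rule $i$ minus the loss of rule $j$ in round $t$. Start with weight $1$ on rule $i$ and weight $4^{-d}/n$ on each other rule. In each round, mix the rules in proportion to their weights, and then multiply weight $j$ by $1+\gamma s_t(j)$.

Let $S$ be the total loss of rule $i$ minus that of the mixture. The final total weight is at most $\exp(4^{-d}+\gamma S)$. The weight of rule $i$ stays equal to $1$, so $-S\le4^{-d}/\gamma\le\epsilon_d$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the final weight of rule $j$ is at least $(4^{-d}/n)\exp(\gamma\sum_ts_t(j)-1/4)$. The mixture's loss thus exceeds that of rule $j$ by at most
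\[
2\sqrt{|I|}\,\big(\ln n+d\ln4+5/4\big)\le2^{-d/4}\sqrt B\,(2\ln n+10)\le\theta_d .
\]

We now define rules $\mathsf V_{I,j}$ and $\mathsf C_{I,i}$ on every node. On a leaf, $\mathsf V_{I,j}$ plays expert $j$. On a node with children $I',I''$, it follows $\mathsf C_{I',j}$ and then $\mathsf C_{I'',j}$. The rule $\mathsf C_{I,i}$ combines $\mathsf V_{I,1},\dots,\mathsf V_{I,n}$, favoring the $i$-th.

We claim, by induction from the leaves, that at depth $d$
\[
\mathrm{loss}(\mathsf V_{I,j})\le v_I(j)+2\epsilon_d,\qquad\text{and, if }d\ge1,\qquad \mathrm{loss}(\mathsf C_{I,i})\le u_I(i)+4\epsilon_d .
\]
The first bound is trivial at a leaf. Elsewhere it follows from the second bound for the children, since $8\epsilon_{d+1}=2\epsilon_d$. For the second bound, the first bound and \eqref{eq:u} give
\[
\mathrm{loss}(\mathsf C_{I,i})\le2\epsilon_d+\min\{v_I(i)+\epsilon_d,\ m_I+\theta_d\}\le u_I(i)+4\epsilon_d .
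\]
On a block $I$, the rule $\mathsf C_{I,1}$ has loss at most $m_I+2\epsilon_0+\theta_0=m_I+3\theta$. Use this rule on every block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
K=\frac{8\ln n}{\rho}\ge1,\qquad\eta_1=\frac{\rho}{320\,\theta},\qquad\eta_{j+1}=\frac{K}{K+1}\,\eta_j .
\]
The algorithm uses its seed to toss one coin at the start. With probability $\rho/2$, it samples its experts from the rule of Lemma~\ref{lem:quick}. Otherwise it runs the sampler on the charges $y_t$ with the rates $\eta_j$. Only one node of each depth is active in a round, which gives the stated running time.

\emph{Regret.} Fix a loss sequence and consider the sampler. Since $\ell_t=y_t+U_t-U_{t-1}$, summation by parts and Lemma~\ref{lem:charges}(i) give
\[
\sum_t\ell_t(a_t)=Q+U_N(a_N)+\sum_{t<N}\big(U_t(a_t)-U_t(a_{t+1})\big)\le M+Q+16\theta(J-1).
\]
Test $t$ fires with conditional probability at most $2\lambda_ty_t(a_t)$, so $\E[J-1]\le2\eta_1\E Q$. The sampler's expected loss is therefore at most
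\begin{equation}\label{eq:lazyloss}
M+(1+\rho/10)\,\E Q .
\end{equation}

When a new epoch starts after round $t$, the inverse rate grows by $1/(K\lambda_t)$. The same bound on the firing probability gives
\[
\E[1/\eta_J]\le1/\eta_1+2\,\E Q/K .
\]
For each $i$ we have $e^{\eta_Jr_N(i)}\le n(1+\eta_J\Phi_{\eta_J}(r_N))$, and hence $r_N(i)\le(\ln n)/\eta_J+\Phi_{\eta_J}(r_N)$. Lemma~\ref{lem:pot} now yields
\[
\E\widehat Q_N\le\min_iY_N(i)+\frac{\ln n}{\eta_1}+\frac\rho4\,\E Q .
\]
By Lemma~\ref{lem:charges}(ii), $\widehat Q_N\ge(1-45\rho/320)Q$. Since $45/320+1/4<0.4$,
\begin{equation}\label{eq:Q}
(1-0.4\rho)\,\E Q\le\min_iY_N(i)+\frac{\ln n}{\eta_1}.
\end{equation}

We average \eqref{eq:lazyloss} with the bound of Lemma~\ref{lem:quick}. Since $(1-\rho/2)(1+\rho/10)\le1-0.4\rho$, inequality \eqref{eq:Q} shows that the algorithm's expected loss is at most
\[
M+\min_iY_N(i)+\frac{\ln n}{\eta_1}+\frac32\rho k\theta .
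\]
By Lemma~\ref{lem:charges}(i), $M+\min_iY_N(i)=\min_iL_T(i)$. The expected regret is thus at most $(320\ln n+6)\theta/\rho\lesssim\sqrt T\ln^2n/\rho^2$.

\emph{Replicability.} Let the loss vectors be independent. Lemma~\ref{lem:stab} applies by Lemma~\ref{lem:charges}(iii). For every node $I$ of depth $d$ and every $0<\lambda\le\eta_1$,
\begin{equation}\label{eq:split}
\lambda\Delta_I(i)\le\kappa\,(\lambda/\eta_1)^{1/8}\,\lambda\bar y_I(i)+\eta_12^{-d}\sqrt{|I|}.
\end{equation}
Indeed, if $\lambda\le2^{-d}\eta_1$, we use the bound $\Delta_I(i)\le\sqrt{|I|}$. Otherwise $d\ge1$ and $2^{-d/8}\le(\lambda/\eta_1)^{1/8}$, and we use the relative bound of Lemma~\ref{lem:charges}(iii).

The quantity $\Delta_t(i)$ is at most the sum of $\Delta_I(i)$ over the nodes ending in round $t$. We apply \eqref{eq:split} to each of them, with $\lambda=\bar\lambda_t$ and $i=\bar a_t$. There are $k2^d$ nodes of depth $d$, so the second terms sum to at most $3.5\,\eta_1k\sqrt B$.

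For the first terms, note that $\bar\lambda_t\bar y_t(\bar a_t)\le45\eta_1\theta\le1/2$. So $\bar\lambda_t\bar y_t(\bar a_t)$ is at most the conditional probability that test $t$ of the reference run fires. At most one test fires in each epoch. The first terms therefore have total expectation at most
\[
\kappa\sum_{j\ge1}(\eta_j/\eta_1)^{1/8}\le8(K+1)\kappa\le16K\kappa ,
\]
where we used $(1-\frac1{K+1})^{1/8}\le1-\frac1{8(K+1)}$.

Finally, $\sum_j\eta_j\le2K\eta_1$. Using $\sqrt B\le\rho\sqrt T$ and $k\le4/\rho^2$, the quantity in \eqref{eq:stab} is at most
\[
32K\kappa+7\eta_1k\sqrt B+8K\eta_1\sqrt T\le\frac{(8704+1+1)\rho}{40000}\le\frac\rho4 .
\]
Two runs of the sampler thus differ with probability at most $\rho/2$. Both runs see the same initial coin, which selects the quick learner with probability $\rho/2$. The algorithm is therefore $\rho$-replicable.
\end{proof}

Integrating the tail bound of Theorem~\ref{thm:warmup} and combining the three theorems gives the minimax rates.

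\begin{corollary}\label{cor:rates}
For all $T\ge1$, $n\ge2$ and $0<\rho\le1/100$,
\begin{align*}
\mathcal R(T,n,\rho)&\gtrsim\min\Big\{\frac{\sqrt T\ln^{3/2}n}{\rho^2},\ \frac{T^{3/4}\ln^{3/4}n}{\sqrt\rho},\ T\Big\},\\
\mathcal R(T,n,\rho)&\lesssim\min\Big\{\frac{\sqrt T\ln^{2}n}{\rho^2},\ \frac{T^{3/4}\ln n}{\sqrt\rho},\ T\Big\}.
\end{align*}
For fixed $n$ and fixed $0<\delta<1/30$, the smallest regret that a $\rho$-replicable algorithm can guarantee with probability $1-\delta$ is $\Theta(\min\{T^{3/4}/\sqrt\rho,\ T\})$.
\end{corollary}

For fixed $n$, the two criteria have the same rate when $\rho\lesssim T^{-1/6}$. They separate when $\rho$ is larger.

\subsection{Beyond finitely many actions}

Online linear optimization is the other problem treated in~\cite{ABB}. There the learner picks $a_t\in\mathcal A\subset\mathbb R^d$ and pays $\langle a_t,c_t\rangle$ for a cost vector $c_t\in\mathcal C\subset\mathbb R^d$. Replicability is defined as before.

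\begin{corollary}\label{cor:olo}
Suppose $|\langle a,c\rangle|\le1$ on $\mathcal A\times\mathcal C$. Then there is a $\rho$-replicable algorithm with expected regret $O(\sqrt T\,(d\ln3T)^2/\rho^2)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:olo}]
The set $\mathcal A$ lies in the unit ball of the seminorm $\sup_{c\in\mathcal C}|\langle a,c\rangle|$. By the usual volume argument, it contains a $1/T$-net of size at most $(3T)^d$. Treat the points of the net as experts with losses $(1+\langle a,c_t\rangle)/2$, and apply Theorem~\ref{thm:main}. Restricting the comparator to the net costs at most $1$.
\end{proof}

This improves the exponent of $T$ in~\cite{ABB} from $5/6$ to $1/2$. The dependence on $d$ and $\rho$ is worse, and the algorithm is not efficient in $d$.

\section{Conclusion and future work}

We have determined the optimal regret of adversarially replicable learning for every fixed number of experts. Low regret forces a sensitivity to noise, and this sensitivity costs $T^{3/4}$ with constant probability. In expectation the cost can be recovered on the few seeds that replicability leaves unconstrained. Theorem~\ref{thm:main} relies on this cancellation and makes no claim about the regret of a typical run.

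We have not determined the exact dependence on $n$. The gap is $\sqrt{\ln n}$ for the first term of Corollary~\ref{cor:rates} and $\ln^{1/4}n$ for the second. In both algorithms every draw is exposed to the noise of the whole history, and closing the gap may require avoiding this. It is also natural to ask whether one algorithm can attain both upper bounds, and what the rates are under bandit feedback.

\appendix
\section{Two standard estimates}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
The bounded differences inequality~\cite{McD}, in its moment generating function form, states that $\E e^{\lambda Z_0}\le e^{\lambda^2b^2s/2}$ for all real $\lambda$. Letting $\lambda\to0$ gives $\E Z_0^2\le b^2s$, which proves the first claim. For the second, $\E e^{Z_0}\ge1$ and $2b^2s\le1/2$, so
\[
\E(e^{Z_0}-1)^2\le e^{2b^2s}-1\le4b^2s .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clock}
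Let $p,q$ be distributions on $[n]$ with full support, and let $E_1,\dots,E_n$ be independent standard exponential variables. Then $\arg\min_iE_i/p(i)$ and $\arg\min_iE_i/q(i)$ differ with probability at most $\|p-q\|_1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $\tau=\|p-q\|_1/2$. Both minimizers equal $i$ exactly when $E_j>E_i\max\{p(j)/p(i),\,q(j)/q(i)\}$ for all $j\ne i$. This event has probability
\[
\Big(\sum_{j=1}^n\max\Big\{\frac{p(j)}{p(i)},\frac{q(j)}{q(i)}\Big\}\Big)^{-1}\ge\frac{\min\{p(i),q(i)\}}{1+\tau}.
\]
Summing over $i$, the minimizers agree with probability at least $(1-\tau)/(1+\tau)\ge1-2\tau$.
\end{proof}

\end{document}
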